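\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\DD}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{A short proof of the persistence of oscillatory tori at a single resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
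Medvedev, Neishtadt and Treschev proved that, at a single resonance of a real-analytic near-integrable Hamiltonian system, Lagrangian tori fill the non-degenerate part of the oscillatory domain up to a set of measure $O(\eps)$. We give a short self-contained proof of this theorem.

After a scaling, the slow phase can be treated together with the fast ones. The whole iteration then consists of one ordinary averaging step, repeated, and the twist condition is used only after the passage to the limit. The argument also covers neighborhoods of the stable equilibria of the averaged system.
\end{abstract}

\section{A pendulum coupled to fast rotators}

Consider the Hamiltonian
$$
  H = \tfrac12 |Y|^2 - \eps\cos X_3
      + \eps\cos(X_1-X_3) + \eps\cos(X_2-X_3),
  \qquad Y\in\mR^3,\quad X\in\mT^3,
$$
near the resonance $Y_3=0$. We put $Y=\sqrt\eps\,(\eta_1,\eta_2,p)$, $X=(x_1,x_2,q)$ and take $\sqrt\eps\,t$ as the new time. The Hamiltonian becomes
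$$
  \tfrac12|\eta|^2 + \big(\tfrac12 p^2-\cos q\big)
  + \cos(x_1-q)+\cos(x_2-q).
$$
The parameter $\eps$ survives only in the size of the domain: $\eta$ ranges over a region of diameter $\sim\eps^{-1/2}$. Away from the separatrix, the frequency of the pendulum and the twist are of order one.

The coupling is of order one too, but each of its harmonics contains a fast phase. Outside strips of a large fixed width in the $\eta$-plane, the corresponding divisors are large, so one averaging step makes the coupling small. These strips occupy a fraction $O(\sqrt\eps)$ of the region. The subsequent steps are the usual ones, because they need no upper bound for the frequencies.

In this paper we carry out this argument for a general system.

\section{Oscillatory tori at a single resonance}
\label{sec:main}

Consider a real-analytic system with the symplectic structure $dY\wedge dX$ and the Hamiltonian
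\begin{equation}
\label{ham}
  H = H_0(Y)+\eps H_1(Y,X)+O(\eps^2),\qquad
  Y\in\DD\subset\mR^{n+1},\quad X\in\mT^{n+1}.
\end{equation}
As usual, the estimate of the remainder holds in a complex neighborhood independent of $\eps$. Let $\mu$ be the Liouville measure. We fix $K^0\in\mZ^{n+1}$ with coprime components and assume that on the resonance $\Sigma=\{\langle K^0,H_0'(Y)\rangle=0\}$
\begin{equation}
\label{nondeg}
  \det H_0''\ne0,\qquad A=\langle K^0,H_0''K^0\rangle\ne0 .
\end{equation}
After a linear canonical change with a matrix from $GL(n+1,\mZ)$ we have $K^0=(0,\dots,0,1)$. Then $\Sigma$ is locally a graph $Y_{n+1}=G(y)$, where $y=(Y_1,\dots,Y_n)$. We put
$$
  p=\eps^{-1/2}\big(Y_{n+1}-G(y)\big),\qquad q=X_{n+1},\qquad
  \Lambda(y)=H_0(y,G(y)),
$$
and denote by $u(y,q)$ the average of $H_1(y,G(y),X)$ over $X_1,\dots,X_n$. In the first approximation the resonant phase is governed by the ``pendulum''
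\begin{equation}
\label{pend}
  \tfrac12A(y)p^2+u(y,q).
\end{equation}

Let $Y^0=(y,G(y))\in\Sigma$, and let $\gamma$ be a closed orbit of (\ref{pend}) on which $q$ oscillates. Fixing $y$ and requiring $(p,q)\in\gamma$, we obtain a torus $T=\mT^{n+1}_{Y^0,\gamma}(\eps)$ in the phase space. Let $2\pi I$ be the area inside $\gamma$, and let $h(y,I)$ be the value of (\ref{pend}) on $\gamma$. The frequency vector of $T$ is
$$
  \nu(T)=\big(\Lambda'+\eps h'_y,\ \sqrt\eps\,h'_I\big).
$$

Following \cite{MNT}, we denote by $\DD_0$ the oscillatory domain with neighborhoods of the separatrices and of the twistless tori removed. More precisely, $\DD_0$ is the union of the tori $T$ over any measurable family of pairs $(Y^0,\gamma)$, independent of $\eps$, in which $Y^0$ stays in a compact part of $\Sigma$, $\gamma$ stays away from the separatrices, and
\begin{equation}
\label{twist}
  |h'_I|\ \mbox{ and }\ |h''_{II}|\ \mbox{ lie between two positive constants.}
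\end{equation}
The periods $2\pi/|h'_I|$ are bounded. So any limit of the curves $\gamma$ is a closed oscillatory orbit or a non-degenerate center. The measure $\mu(\DD_0)$ is proportional to $\sqrt\eps$.

Given $\tau$ and $L$, we call a vector $\nu$ \emph{Diophantine} if
\begin{equation}
\label{dioph}
  |\langle\nu,K\rangle|\ge L\sqrt\eps\,|K|^{-\tau}
  \quad\mbox{for all } K=(k,k_0)\in\mZ^n\times\mZ,\quad k\ne0 .
\end{equation}
Given $\delta>0$, we say that $T$ \emph{survives with frequency} $\nu$ if system (\ref{ham}) has a real-analytic invariant Lagrangian torus which carries a quasi-periodic motion with this frequency and is $\delta$-close to $T$ in $C^1$ in the variables $(Y/\sqrt\eps,X)$.

In the proof in \cite{MNT}, a condition of the form (\ref{dioph}), with $\tau=n+3/2$ and a large $L$, is imposed on frequencies which are corrected during the iteration. We treat both the corrected and the original frequencies.

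\begin{theo}
\label{theo:main}
For any $\tau>n$ and $\delta>0$ there exist $L,C_0,\eps_0>0$ with the following property. For $0<\eps\le\eps_0$ one can assign to each torus $T\subset\DD_0$ a corrected frequency $\nu_*(T)$, $|\nu_*(T)-\nu(T)|\le\delta\sqrt\eps$, so that:

\smallskip
{\rm(1)} If $\nu_*(T)$ is Diophantine, $T$ survives with frequency $\nu_*(T)$. If $\nu(T)$ is Diophantine and $I\ge\delta$, then $T$ survives with frequency $\nu(T)$.

\smallskip
{\rm(2)} The union of the tori $T\subset\DD_0$ for which both frequencies are Diophantine has measure at least $\mu(\DD_0)-C_0\eps$. So does the union of the invariant tori with frequencies $\nu_*(T)$ which replace them.

\smallskip
{\rm(3)} Outside a set of measure at most $C_0\eps$, every point of $\DD_0$ lies on a quasi-periodic invariant Lagrangian torus of system {\rm(\ref{ham})}.
\end{theo}

\begin{rem}
If $\DD_0$ stays away from the centers, the restriction $I\ge\delta$ is void for small $\delta$. The proof in \cite{MNT} deals with this case, since it uses action-angle variables analytic in a fixed complex neighborhood. Near a center a correction is unavoidable. For $H=\frac12|Y|^2-(\eps-\eps^2)\cos X_{n+1}$ the last component of $\nu(T)$ tends to $\sqrt\eps$ as $I\to0$, while all true oscillations have frequency less than $\sqrt{\eps-\eps^2}$.
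\end{rem}

Theorem \ref{theo:main} is a detailed form of \cite[Theorem 2]{MNT}. The original proof treats the system as a degenerate one with two time scales, a class studied since \cite{Arn2}. Each KAM-step there is followed by a second transformation, which rebuilds the action-angle variables of the pendulum with the help of a quantitative implicit function theorem. The measure of the resonant strips is estimated anew on every step. We need neither the second transformation nor these repeated estimates.

For generic Hamiltonians $\frac12|Y|^2+\eps f(X)$, Biasco and Chierchia \cite{BC} proved, by a much longer analysis, that the complement of all invariant tori has measure $O(\eps)$ up to a power of $|\log\eps|$. Tori near a separatrix are also studied in \cite{Med}. Neighborhoods of separatrices are not considered here.

Our tools are classical, and the simplification comes from the way they are combined. Changes (a) and (b) below are those of \cite{MNT}, and the $\sqrt\eps$-scaling is standard \cite{AKN}. The step is Arnold's \cite{Arn1}. That KAM estimates need not depend on the size of the frequencies can be seen in \cite[Theorem A]{Poe2}. Smooth interpolation of the transformations goes back to Lazutkin and to \cite{CG,Poe1}; see also \cite{CK} and, for several charts, \cite{BCF}. Postponing the non-degeneracy condition to the end is an idea of Herman and R\"ussmann, see \cite{Fej}. Cartesian coordinates at elliptic equilibria are used, for example, in \cite{DG}. No result of these papers, and no KAM theorem, is assumed below.

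\section{Preliminaries}
\label{sec:prel}

The rest of the paper is the proof of Theorem \ref{theo:main}.
\begin{itemize}
\item Vectors are measured in the Euclidean norm and matrices in the operator norm. The norm $|f|_{C^j}$ is the supremum of $f$ and its derivatives of order at most $j$.
\item The proof has three parameters, chosen in this order: a large $N_0$, a large $L$, and a small $\eps_0$.
\item The letters $c$ and $C$ denote positive constants which may change from line to line. They do not depend on $N_0$, $L$, $\eps$, or the number of the step.
\end{itemize}

We fix a pair $(Y^0,\gamma)$ in the closure of our family, with coordinates $(y^0,I^0)$, and make three changes of variables near it.

\smallskip
{\bf (a)}. There is a real-analytic change $p=p(y,z)$, $q=q(y,z)$, $z\in\mR^2$, such that for fixed $y$
\begin{equation}
\label{z}
  dp\wedge dq=dz_1\wedge dz_2,\qquad I=\tfrac12(z_1^2+z_2^2).
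\end{equation}
If $I^0>0$, we take $z=\sqrt{2I}\,(\cos\ph,\sin\ph)$, where $I,\ph$ are the action-angle variables of (\ref{pend}). For a center, $I^0=0$, see Lemma \ref{lem:center}. In both cases $h$ is analytic near $(y^0,I^0)$. The motion is oscillatory, so $q$ is a single-valued real function.

\smallskip
{\bf (b)}. For fixed $y$ the form $p\,dq-z_1dz_2$ is closed and has zero integrals over the circles $I=\mbox{const}$. Hence it has a primitive $W(y,z)$, analytic in all variables. When $y$ varies,
$$
  p\,dq=z_1dz_2+dW+\langle b,dy\rangle,\qquad b=p\,q'_y-W'_y .
$$
We introduce $x\in\mT^n$ by the formulas
$$
  Y=\big(y,\ G(y)+\sqrt\eps\,p\big),\qquad
  X=\big(x-qG'(y)+\sqrt\eps\,b,\ q\big).
$$
Then
\begin{equation}
\label{form}
  \langle Y,dX\rangle=\langle y,dx\rangle+\sqrt\eps\,z_1dz_2
  +d\big(qG-q\langle y,G'\rangle+\sqrt\eps\,W+\sqrt\eps\,\langle y,b\rangle\big).
\end{equation}
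By Taylor's formula,
$$
  H=\Lambda(y)+\eps h(y,I)+\eps v+\eps^{3/2}R,\qquad
  v=H_1\big(y,G,x-qG',q\big)-u(y,q).
$$
The functions $v$ and $R$ are holomorphic and bounded, uniformly in $\eps$, in a fixed complex neighborhood in the variables $(y,x,z)$. The average of $v$ over $x$ is zero.

\smallskip
{\bf (c)}. We put $y=\sqrt\eps\,\eta$ and take $\sqrt\eps\,t$ as the time. We obtain a system on a part of the space
$$
  M=\mR^n\times\mT^n\times\mR^2=\{w=(\eta,x,z)\}
$$
with the symplectic structure $d\eta\wedge dx+dz_1\wedge dz_2$ and the Hamiltonian
\begin{equation}
\label{HH}
  \HH=E(J)+v+\sqrt\eps\,R,\qquad J=(\eta,I),\quad
  E=\eps^{-1}\Lambda(\sqrt\eps\,\eta)+h(\sqrt\eps\,\eta,I).
\end{equation}
The tori $T$ are the level sets of $J$, and $\nu=\sqrt\eps\,E'$. The map $w\mapsto(Y/\sqrt\eps,X)$ and its inverse have uniformly bounded first and second derivatives. So closeness of tori can be checked in the variables $w$.

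\smallskip
The gradient $E'$ is large, but
$$
  E''=\diag(\Lambda'',h''_{II})+O(\sqrt\eps).
$$
The matrix $\Lambda''$ is the Schur complement of the entry $A$ in $H_0''$, so $\det\Lambda''=A^{-1}\det H_0''$. By (\ref{nondeg}) and (\ref{twist}), the matrix $\Gamma=\diag\big(\Lambda''(y^0),h''_{II}(y^0,I^0)\big)$ is invertible. Consider the convex set
$$
  B=\{(\eta,I):\ |\sqrt\eps\,\eta-y^0|\le2d,\ \ |I-I^0|\le2d,\ \ I\ge0\}.
$$
We take $d>0$ independent of $\eps$ and so small that the above coordinates are defined even with $3d$ in place of $2d$, and for small $\eps$
\begin{equation}
\label{Gamma}
  |E'_I|\ge c,\qquad |\Gamma^{-1}E''-\id|\le1/4\qquad\mbox{on } B .
\end{equation}
Let $B'$ be defined as $B$ with $d$ in place of $2d$. By compactness, a finite collection of the sets $J^{-1}(B')$, chosen independently of $\eps$, covers $\DD_0$. Until Section \ref{sec:end} we work in one of these charts. By (\ref{form}),
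\begin{equation}
\label{mu}
  \mu\big(J^{-1}(Z)\big)=(2\pi\sqrt\eps)^{n+1}\vol Z,\qquad Z\subset B .
\end{equation}

\section{The Hamiltonians $\HH_m$}

The components of $J$ generate an action $g^\theta$ of the torus $\mT^{n+1}$ on $M$. It shifts $x$ by $(\theta_1,\dots,\theta_n)$ and rotates $z$ by the angle $\theta_{n+1}$. The harmonics of a function $f$ are
$$
  f^K=\frac1{(2\pi)^{n+1}}\int_{\mT^{n+1}}(f\circ g^\theta)\,
      e^{-i\langle K,\theta\rangle}\,d\theta,
  \qquad f^K\circ g^\theta=e^{i\langle K,\theta\rangle}f^K .
$$

For $Z\subset B$ let $Z+\rho$ be the open complex $\rho$-neighborhood of $Z$. We denote by $U(Z,\rho,s)$ the union of those connected components of the set
$$
  \{w:\ J(w)\in Z+\rho,\ \ |\im w|<s\}
$$
which contain real points. Since $|\re z|^2=2\re I+|\im z|^2$, the domain $U(B,a,2a)$ shrinks to $J^{-1}(B)$ as $a\to0$. We fix $a\in(0,1)$, independent of $\eps$, such that $v$ and $R$ are holomorphic and uniformly bounded on $U(B,a,2a)$, and $E$ is holomorphic on $B+a$ with $|E''|\le C$, $|E'_I|\ge c$. The variables $z$ are bounded on $U(B,a,2a)$, and hence so are the derivatives of $J$.

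Condition (\ref{dioph}) means that $\nu/\sqrt\eps$ belongs to the closed set
$$
  \Delta=\{\omega\in\mR^{n+1}:\ |\langle\omega,K\rangle|\ge L|K|^{-\tau}
          \ \mbox{ for all } K=(k,k_0),\ k\ne0\}.
$$
This set is the same on all steps. We put
$$
  N_m=4^mN_0,\qquad \rho_m=N_m^{-\tau-2},\qquad s_m=a(1+2^{-m}).
$$
The ratio $\rho_{m+1}/\rho_m$ is a constant less than $1/8$.

On the $m$-th step the Hamiltonian has the form
$$
  \HH_m=E_m(J)+V_m,\qquad E_0=E,\quad V_0=v+\sqrt\eps\,R .
$$
Here $E_m$ is a smooth function on a real neighborhood of the whole set $B$. It determines the sets
$$
  B_m=\{\xi\in B:\ \dist(E_m'(\xi),\Delta)\le\rho_m\},\qquad
  U_m=U(B_m,\rho_m,s_m).
$$

{\bf Inductive assumptions}. The function $E_m$ extends holomorphically to $B_m+\rho_m$. The function $V_m$ is holomorphic on $U_m$ and real at real points. Moreover,
\begin{align}
\label{indE}
  |E_m-E|_{C^2}&\le\rho_0-\rho_m &&\mbox{on $B$ and on $B_m+\rho_m$},\\
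\label{indV}
  |V_m|&\le\rho_m^6 &&\mbox{on $U_m$, if $m\ge1$}.
\end{align}
These assumptions hold for $m=0$. Note that $V_0$ is bounded, but not small.

\section{The KAM-step and its limit}

In the next three propositions $N_0$ is sufficiently large, and $L$ and $1/\eps$ are sufficiently large in terms of $N_0$. The proofs are in Section \ref{sec:proofs}.

\begin{prop}
\label{prop:step}
If $\HH_m$ satisfies the inductive assumptions, there exist $\HH_{m+1}$ satisfying them and a map $\phi_m:M\to M$ such that
\begin{equation}
\label{step}
  |E_{m+1}-E_m|_{C^2(B)}\le\rho_m/2,\qquad
  |\phi_m-\id|_{C^2(M)}\le C\rho_m .
\end{equation}
The map $\phi_m$ is the time-one map of a smooth Hamiltonian supported in $\{\dist(J,B)\le\rho_m\}$. It extends to a holomorphic map $U_{m+1}\to U_m$ which moves points by at most $\rho_m$, and $\HH_m\circ\phi_m=\HH_{m+1}$ on $U_{m+1}$.
\end{prop}

\begin{prop}
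\label{prop:limit}
The functions $E_m$ converge in $C^2(B)$ to a function $E_*$. The maps $\Phi_m=\phi_0\circ\dots\circ\phi_{m-1}$ converge in $C^1$ to a symplectic diffeomorphism $\Phi$ of $M$, and
\begin{equation}
\label{limit}
  |E_*-E|_{C^2(B)}\le\rho_0,\qquad |\Phi-\id|_{C^1(M)}\le C\rho_0 .
\end{equation}
If $\xi=(\eta,I)\in B$, $I>0$ and $E_*'(\xi)\in\Delta$, then $\Phi(J^{-1}(\xi))$ is a real-analytic invariant Lagrangian torus of $\HH$ with frequency $E'_*(\xi)$.
\end{prop}

These two propositions do not use the invertibility of $E''$. It enters through the inequality
\begin{equation}
\label{Omega}
  |\Gamma^{-1}\Omega'-\id|\le1/2\quad\mbox{on } B,\qquad
  \mbox{for }\ \Omega=E'\ \mbox{ and }\ \Omega=E'_*,
\end{equation}
which follows from (\ref{Gamma}) and (\ref{limit}).

\begin{prop}
\label{prop:measure}
For both maps $\Omega$ the set $Z=\{\xi\in B:\Omega(\xi)\notin\Delta\}$ satisfies $\mu(J^{-1}(Z))\le CL\eps$.
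\end{prop}

\section{Survival and measure of the tori}
\label{sec:end}

We now deduce Theorem \ref{theo:main}. We take the same $N_0,L,\eps_0$ in all the charts, with $\rho_0$ small in terms of $\delta$. Each map $\Phi$ is the identity outside a compact part of its chart. Hence it can be regarded as a diffeomorphism of the original phase space, and it preserves $\mu$.

We number the charts and assign each torus $T\subset\DD_0$ to the first one in which $T=J^{-1}(\xi)$ with $\xi\in B'$. Then we put $\nu_*(T)=\sqrt\eps\,E'_*(\xi)$. By (\ref{limit}), $|\nu_*-\nu|\le\delta\sqrt\eps$.

\smallskip
{\bf Statement (1)}. If $\nu_*(T)$ is Diophantine, the required torus is $\Phi(T)$, by Proposition \ref{prop:limit}.

Suppose that $\nu(T)$ is Diophantine and $I\ge\delta$. The closed ball of radius $2|\Gamma^{-1}|\rho_0$ about $\xi$ lies in $B$. By (\ref{limit}) and (\ref{Omega}) the map
$$
  \xi'\mapsto\xi'-\Gamma^{-1}\big(E'_*(\xi')-E'(\xi)\big)
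$$
is a contraction of this ball into itself. Its fixed point satisfies $E'_*(\xi')=E'(\xi)\in\Delta$. The required torus is $\Phi(J^{-1}(\xi'))$.

\smallskip
{\bf Statement (2)}. The first estimate is Proposition \ref{prop:measure}, summed over the charts. The second follows because the maps $\Phi$ preserve $\mu$ and distinct tori $T$ give disjoint invariant tori. The disjointness is obvious within one chart. For different charts it is Lemma \ref{lem:overlap}.

\smallskip
{\bf Statement (3)}. By (\ref{limit}), any point of $J^{-1}(B')$ has the form $\Phi(w)$ with $J(w)\in B$. It lies on an invariant torus unless $E'_*(J(w))\notin\Delta$ or $I(w)=0$. Such points $w$ form a set of measure at most $CL\eps$, and $\Phi$ preserves the measure. It remains to sum over the charts.
\qed

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition \protect\ref{prop:step}}

We write $N,\rho,s,V$ for $N_m,\rho_m,s_m,V_m$, and $\|\cdot\|$ for the supremum over $U_m$. If $B_m$ is empty, we take $\phi_m=\id$ and $E_{m+1}=E_m$.

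\smallskip
{\bf Divisors}. Let $\xi\in B_m+\rho$ and $0<|K|\le N$. By (\ref{indE}) we have $|E_m''|\le C$, so $E'_m(\xi)$ is within $C\rho$ of a point of $\Delta$. Since $N^{-\tau}=N^2\rho$,
\begin{equation}
\label{div}
\begin{aligned}
  |\langle E'_m(\xi),K\rangle|&\ge LN^{-\tau}-CN\rho\ge L\rho &&\mbox{if } k\ne0,\\
  |\langle E'_m(\xi),K\rangle|&\ge |E'_I(\xi)|-\rho_0\ge\rho &&\mbox{if } k=0 .
\end{aligned}
\end{equation}
Thus the harmonics which contain only the slow phase can be removed together with the others. We put
$$
  \Pi V=\sum_{0<|K|\le N}V^K,\qquad
  S=\sum_{0<|K|\le N}\frac{V^K}{i\langle E'_m(J),K\rangle}.
$$
Both functions are holomorphic on $U_m$ and real at real points. The sums have at most $(3N)^{n+1}\le\rho^{-1}$ terms, so
$$
  \|\Pi V\|\le\rho^{-1}\|V\|,\qquad \|S\|\le\rho^{-2}\|V\| .
$$
We claim that
\begin{equation}
\label{key}
  \|V^0\|\le\rho^4,\qquad \|S\|\le\rho^4,\qquad \|S\|\,\|V\|\le\rho^{10}.
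\end{equation}
For $m\ge1$ this follows from (\ref{indV}). For $m=0$ we use the fact that $v$ has zero average over $x$. It gives $\|V^K\|\le C\sqrt\eps$ whenever $k=0$. Hence by (\ref{div})
$$
  \|V\|\le C,\qquad \|V^0\|\le C\sqrt\eps,\qquad
  \|S\|\le C\rho_0^{-2}\big(L^{-1}+\sqrt\eps\big).
$$
So (\ref{key}) holds if $L$ and $1/\eps$ are large in terms of $N_0$. This is the only place where the first step differs from the others.

\smallskip
{\bf The new integrable part}. By Lemma \ref{lem:dom}(3), $V^0=\bar V(J)$, where $\bar V$ is holomorphic and $|\bar V|\le\rho^4$ on $B_m+\rho$. Mollifying the indicator function of the real $3\rho/8$-neighborhood of $B_m$, we obtain a smooth function $\chi$ on $\mR^{n+1}$. It equals $1$ on the $\rho/4$-neighborhood, is supported in the $\rho/2$-neighborhood, and satisfies $|\chi|_{C^j}\le C\rho^{-j}$ for $j\le3$. We put
$$
  E_{m+1}=E_m+\chi\bar V .
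$$
By the Cauchy estimates, $|\chi\bar V|_{C^2}\le C\rho^2\le\rho/2$. This is the first inequality (\ref{step}), and it implies $B_{m+1}\subset B_m$. The holomorphic extension of $E_{m+1}$ to $B_{m+1}+\rho_{m+1}$ is $E_m+\bar V$, and $|\bar V|_{C^2}\le\rho/2$ there as well. This proves (\ref{indE}) for $m+1$.

\smallskip
{\bf The transformation}. By Lemma \ref{lem:dom}(1) and the Cauchy estimates, any function $f$ holomorphic on $U_m$ satisfies
\begin{equation}
\label{cauchy}
  |f|_{C^j}\le C\rho^{-j}\|f\|\quad\mbox{on } U(B_m,\rho/2,s-\rho),\qquad j\le3 .
\end{equation}
Let $\phi_m$ be the time-one map of the Hamiltonian $\chi(J)S$. By (\ref{key}) and (\ref{cauchy}), this Hamiltonian has $C^3$-norm at most $C\rho$. The second inequality (\ref{step}) follows.

We have $\sigma=s_m-s_{m+1}\ge a/(2\sqrt N)\ge2\rho$. Therefore $U_{m+1}\subset U(B_m,\rho/8,s-2\rho)$. The complex flow $\phi^t$ of $S$ has speed at most $C\rho^{-1}\|S\|\le C\rho^3$. By Lemma \ref{lem:dom}(1), its orbits starting in $U_{m+1}$ stay in $U(B_m,\rho/4,s-\rho)$ for $0\le t\le1$. At real points of this domain $\chi(J)=1$. Hence $\phi^1$ is the required holomorphic extension of $\phi_m$.

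\smallskip
{\bf The new perturbation}. The derivative of $S$ along the flow of $E_m(J)$ equals $\Pi V$. So the derivative of $E_m(J)$ along $\phi^t$ equals $-\Pi V$. Therefore $\HH_m\circ\phi^1=E_{m+1}(J)+V_{m+1}$ on $U_{m+1}$, where
$$
  V_{m+1}=(V-V^0-\Pi V)+(V\circ\phi^1-V)
          -\int_0^1(\Pi V\circ\phi^t-\Pi V)\,dt .
$$
The large vector $E'_m$ does not appear in this formula.

For $|K|>N$ we have $\sigma|K|\ge\frac a2\sqrt{|K|}$. Since $\|V\|\le C$, Lemma \ref{lem:dom}(2) bounds the first term by
$$
  C\sum_{|K|>N}e^{-c\sqrt{|K|}}\le CN^{-7(\tau+2)}=C\rho^7 .
$$
Each of the other two terms is at most a gradient times a displacement. By (\ref{cauchy}) and (\ref{key}) it does not exceed
$$
  C\rho^{-2}\|V\|\cdot\rho^{-1}\|S\|\le C\rho^7 .
$$
Since $\rho_{m+1}/\rho_m$ is constant, $C\rho_m^7\le\rho_{m+1}^6$ for all $m$ if $N_0$ is large. This proves (\ref{indV}) for $m+1$.
\qed

\subsection{Proof of Proposition \protect\ref{prop:limit}}

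By (\ref{step}) the functions $E_m$ converge and $|E_*-E_m|_{C^2(B)}\le\rho_m$. The chain rule gives, for the suprema over $M$,
$$
  |\Phi'_{m+1}|\le(1+C\rho_m)|\Phi'_m|,\qquad
  |\Phi''_{m+1}|\le(1+C\rho_m)^2|\Phi''_m|+C\rho_m|\Phi'_m| .
$$
Since $\sum\rho_m\le2\rho_0$, these derivatives are bounded. Therefore $|\Phi_{m+1}-\Phi_m|_{C^1}\le C\rho_m$. The limit $\Phi$ is symplectic and satisfies (\ref{limit}). Being $C^1$-close to the identity, it is a diffeomorphism.

Let $\omega=E'_*(\xi)\in\Delta$. Then $|E'_m(\xi)-\omega|\le\rho_m$, so $\xi\in B_m$ for all $m$. Hence $\HH\circ\Phi_m=\HH_m$ near $J^{-1}(\xi)$, and there $\Phi_m$ takes the vector field of $\HH_m$ to that of $\HH$. On $J^{-1}(\xi)$ we have $|V'_m|\le C\rho_m^5$ for $m\ge1$. So on this torus the vector field of $\HH_m$ tends to the generator of the flow $g^{t\omega}$. Passing to the limit, we see that $\Phi(g^{t\omega}w)$ is a solution of system (\ref{HH}) for every $w\in J^{-1}(\xi)$. The torus $\Phi(J^{-1}(\xi))$ is Lagrangian because $\Phi$ is symplectic.

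Finally, $g^\theta w\in U_m$ for all $m$ if $|\im\theta|<c$. In this strip the maps $\theta\mapsto\Phi_m(g^\theta w)-g^\theta w$ are holomorphic and bounded by $\sum\rho_j$. They converge for real $\theta$, and by Montel's theorem the limit is analytic.
\qed

\subsection{Proof of Proposition \protect\ref{prop:measure}}

Since $B$ is convex, (\ref{Omega}) shows that $\Omega$ is injective and $|\det\Omega'|\ge c$. By (\ref{HH}) and (\ref{limit}), $\Omega(B)$ lies in the box
$$
  |\omega_1|,\dots,|\omega_n|\le C\eps^{-1/2},\qquad |\omega_{n+1}|\le C .
$$
For $K=(k,k_0)$ with $k\ne0$ we choose $j\le n$ such that $|k_j|\ge|k|/\sqrt n$. Integrating first in $\omega_j$, we find that the strip $|\langle\omega,K\rangle|<L|K|^{-\tau}$ meets the box in a set of volume at most $CL\eps^{-(n-1)/2}|k|^{-1}|K|^{-\tau}$. For $\tau>n$,
$$
  \sum_{k\ne0}\ \sum_{k_0\in\mZ}|k|^{-1}|K|^{-\tau}
  \le C\sum_{k\ne0}|k|^{-\tau}<\infty .
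$$
Hence $\vol Z\le CL\eps^{-(n-1)/2}$, and (\ref{mu}) gives the result.
\qed

\section{Auxiliary statements}

\subsection{Lemma on the complex domains}

\begin{lem}
\label{lem:dom}
Let $U=U(Z,\rho,s)$, where $Z\subset B$, $0<\rho\le a^2/4$, $a\le s\le2a$. Let $f$ be holomorphic and bounded on $U$, and let $\sigma>0$.

{\rm(1)} $U$ contains the ball of radius $c\sigma$ about any point of $U(Z,\rho-\sigma,s-\sigma)$.

{\rm(2)} On $U(Z,\rho,s-\sigma)$ we have $f=\sum f^K$ and $|f^K|\le e^{-c\sigma|K|}\sup_U|f|$.

{\rm(3)} $f^0=\bar f(J)$, where $\bar f$ is holomorphic on $Z+\rho$ and $\sup|\bar f|\le\sup_U|f^0|$.
\end{lem}

{\it Proof}. (1) This holds because the derivative of $J$ is bounded.

(2) The maps $g^\theta$ preserve $J$. For real $\theta$ they also preserve $|\im w|$. For imaginary $\theta$ with $|\theta|\le c\sigma$ they move points by less than $\sigma$. So for $w\in U(Z,\rho,s-\sigma)$ the periodic function $\theta\mapsto f(g^\theta w)$ is holomorphic and bounded by $\sup_U|f|$ in the strip $|\im\theta|<c\sigma$. Its Fourier coefficients are $f^K(w)$, and a shift of the contour gives the estimate. The expansion of $f$ is this Fourier series at $\theta=0$.

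(3) For $(\eta,I)\in Z+\rho$ we have $|\im\eta|<\rho$ and $|\im\sqrt{2I}|^2=|I|-\re I<2\rho$. Hence both points $w=(\eta,0,\pm\sqrt{2I},0)$ satisfy $|\im w|<a$. Moving $(\eta,I)$ along a segment to $Z$, we join them to real points, so they belong to $U$. They differ by a rotation through $\pi$. Therefore
$$
  \bar f(\eta,I)=f^0(\eta,0,\pm\sqrt{2I},0)
$$
does not depend on the sign. This function is continuous, and holomorphic for $I\ne0$, so it is holomorphic everywhere. At real points $f^0=\bar f(J)$, because the real level sets of $J$ are orbits of $g^\theta$. Each component of $U$ contains real points, so the identity holds on $U$.
\qed

\subsection{Lemma on coordinates at a center}

This is the classical normal form in one degree of freedom. It is needed only if $\DD_0$ reaches a center.

\begin{lem}
\label{lem:center}
Near a non-degenerate center $p=0$, $q=q_0(y)$ of {\rm(\ref{pend})} there are coordinates $z$, real-analytic in $(y,p,q)$, which satisfy {\rm(\ref{z})}. The function $h(y,I)$ is analytic at $I=0$.
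\end{lem}

{\it Proof}. We write $u(y,q)=u(y,q_0)+\frac12\kappa(y,q)(q-q_0)^2$, where $A\kappa>0$, and put
$$
  \zeta=\sqrt{|A|}\,p+i\sqrt{|\kappa|}\,(q-q_0)=\sqrt{2r}\,e^{i\alpha}.
$$
Then (\ref{pend}) equals $u(y,q_0)\pm r$, and $dp\wedge dq=f\,dr\wedge d\alpha$ for fixed $y$. Here $f>0$ is a convergent power series in $\zeta,\bar\zeta$, analytic in $y$. Its average $f_0$ over $\alpha$ is analytic in $(y,r)$.

The series of $f/f_0-1$ contains only monomials $\zeta^j\bar\zeta^l$ with $j\ne l$. Dividing them by $i(j-l)$, we obtain a real-analytic function $\beta$ with $\beta'_\alpha=f/f_0-1$. The action is $I=\int_0^rf_0\,dr$, so $r$ and $h$ are analytic in $(y,I)$. The formula
$$
  z_1+iz_2=\zeta\sqrt{I/r}\;e^{i\beta}=\sqrt{2I}\,e^{i(\alpha+\beta)}
$$
defines real-analytic coordinates, and $dz_1\wedge dz_2=f_0\,(1+\beta'_\alpha)\,dr\wedge d\alpha=dp\wedge dq$.
\qed

\subsection{Lemma on overlapping charts}

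\begin{lem}
\label{lem:overlap}
Let the tori $T,\tilde T\subset\DD_0$ have Diophantine corrected frequencies, and let $\Phi,\tilde\Phi$ be the maps constructed in their charts. If $\Phi(T)$ meets $\tilde\Phi(\tilde T)$, then $T=\tilde T$.
\end{lem}

{\it Proof}. Both frequencies satisfy (\ref{dioph}) and have a non-zero last component, so they are non-resonant. The orbit of a common point is dense in both invariant tori. Hence $\Psi=\tilde\Phi^{-1}\circ\Phi$ maps $T$ onto $\tilde T$.

The map $\Psi$ is $C\rho_0$-close to the identity in $C^1$. So $\tilde T$ is a level set of $J$ in the chart of $T$. Moreover, $\Psi$ changes only slightly the angles $x$ and the direction of the tangent to the circle $|z|=\mbox{const}$. Therefore it takes the basic cycles of $T$ to cycles homologous to the corresponding basic cycles of $\tilde T$.

Hamiltonian flows preserve the integrals of $\langle Y,dX\rangle$ over closed curves, and hence so do the $C^1$-limits $\Phi$ and $\tilde\Phi$. By (\ref{form}), the integrals over the basic cycles are the components of $2\pi\sqrt\eps\,J$. Thus $J$ has the same value on $T$ and $\tilde T$.
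\qed

\end{document}
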